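\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Harnack inequality and continuity for the $p(x)$-Laplace equation:\\ the optimal non-logarithmic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the modulus of continuity of the exponent which guarantees that bounded solutions of equations of $p(x)$-Laplace type are continuous at a point $x_0$. Up to a log-H\"older term it is
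$$
\frac{p(x_0)\log\log\log\frac1r}{\log\frac1r}\ \ \text{if } p(x_0)<n,\qquad
\frac{n\log\log\frac1r+n\log\log\log\log\frac1r}{\log\frac1r}\ \ \text{if } p(x_0)=n .
$$
In particular, Zhikov's condition for the density of smooth functions does not imply continuity of $p(x)$-harmonic functions. We also prove Harnack's inequality for arbitrary measurable exponents, with a constant of optimal order.
\end{abstract}

\section{Introduction and main results}

We study the equation
\begin{equation}\label{eq}
\dv\A(x,\nabla u)=0
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$. Here $\A:\Omega\times\mathbb R^n\to\mathbb R^n$ is a Carath\'eodory function such that
\begin{equation}\label{str}
\A(x,\xi)\,\xi\ge K_1|\xi|^{p(x)},\qquad |\A(x,\xi)|\le K_2|\xi|^{p(x)-1},
\end{equation}
with constants $K_1,K_2>0$ and a measurable exponent, $1<p_1\le p(x)\le p_2<\infty$. The model is the $p(x)$-Laplace equation, for which $\A(x,\xi)=|\xi|^{p(x)-2}\xi$. All suprema, infima and oscillations below are essential ones, $\log^{(k)}$ is the $k$ times iterated logarithm, and $K(\rho_1,\rho_2):=\{\rho_1<|x-x_0|<\rho_2\}$.

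Our goal is to decide what regularity at a point $x_0\in\Omega$ follows from the condition
\begin{equation}\label{mod}
\osc_{B_r(x_0)}p\le\frac{\mu(r)}{\log\frac1r}\quad\text{for small } r,\qquad \lim_{r\to0}\frac{\mu(r)}{\log\frac1r}=0 .
\end{equation}
Under \eqref{mod} the exponent has an essential limit at $x_0$, which we denote by $p_0$. If $p_0>n$, solutions are H\"older continuous near $x_0$ by Morrey's embedding, so continuity is in question only for $p_0\le n$.

We first recall what is known. For bounded $\mu$ (the logarithmic condition), H\"older continuity and Harnack's inequality are classical \cite{Al,FZ,Kr}. Zhikov \cite{Zh04} showed that smooth functions remain dense in $W^{1,p(x)}$ if \eqref{mod} holds uniformly in $x_0$ with
\begin{equation}\label{zh}
\mu(r)=L\log^{(2)}\tfrac1r
\end{equation}
and $L<p_1/n$. For general exponents, continuity has been proved only under a much stronger assumption. Alkhutov and Krasheninnikova \cite{AK} obtained it when
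$$
|p(x)-p_0|\le L\,\frac{\log^{(3)}\frac1{|x-x_0|}}{\log\frac1{|x-x_0|}},\qquad L<\frac{p_0}{n+1},
$$
and Surnachev \cite{Su} proved a Harnack inequality in this setting. These results were extended to generalized Orlicz growth in \cite{SSV,SSY}. The Harnack constant in \cite{SSV} has the form $\exp(\gamma e^{c\mu(r)})$, and the proof there gives $c=3n$. Conditions of other kinds, which admit discontinuous exponents, are studied in \cite{AS,ABD}. The discontinuous minimizers known to us \cite{Zh95,BDS1,BDS2} arise from constructions of a Lavrentiev gap, which Zhikov's theorem rules out.

Skrypnik and Yevgenieva \cite{SY} reached the modulus \eqref{zh} for the radial exponents
\begin{equation}\label{sy}
p(x)=p_0+L\,\frac{\log^{(2)}\frac1{|x-x_0|}}{\log\frac1{|x-x_0|}},\qquad L>0 .
\end{equation}
They proved H\"older continuity at $x_0$ and, for monotone $\A$, Harnack's inequality in small balls centred at $x_0$ with a constant independent of the radius. This raises the question of what survives for an arbitrary exponent with the modulus \eqref{zh}. We show that both conclusions fail, that for $p_0<n$ even continuity fails, and we find the modulus at which continuity is lost.

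Let $W(\Omega)$ consist of all $u\in W^{1,1}(\Omega)$ with $|\nabla u|^{p(x)}\in L^1(\Omega)$, and let $W_0(\Omega):=W(\Omega)\cap W^{1,1}_0(\Omega)$.

\begin{definition}
A \emph{bounded weak solution} of \eqref{eq} is a function $u\in W(\Omega)\cap L^\infty(\Omega)$ such that $\int_\Omega\A(x,\nabla u)\nabla\varphi\,dx=0$ for all $\varphi\in W_0(\Omega)$. It is \emph{continuous at} $x_0$ if $\osc_{B_r(x_0)}u\to0$ as $r\to0$, and \emph{H\"older continuous at} $x_0$ if this oscillation is $O(r^\beta)$ for some $\beta>0$.
\end{definition}

Our first result needs no continuity of $p$ and no monotonicity of $\A$.

\begin{theorem}\label{T1}
Let $u$ be a bounded weak solution of \eqref{eq}, \eqref{str}, and let $0\le u\le M$ in $B_{2r}(x_0)\subset\Omega$. Let $p^+$ and $p^-$ be the supremum and the infimum of $p$ over $K(r/2,2r)$. Then
\begin{equation}\label{har}
\sup_{B_r(x_0)}u\le e^{\gamma_1N(r)}\Big(\inf_{B_r(x_0)}u+r\Big),\qquad N(r):=\Big(1+\frac Mr\Big)^{\frac{p^+-p^-}{p^-}},
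\end{equation}
where $\gamma_1$ depends only on $n,p_1,p_2,K_1,K_2$. If $\osc_{K(r/2,2r)}p=O(1/\log\frac1r)$ as $r\to0$, then $N(r)$ stays bounded and every bounded weak solution is H\"older continuous at $x_0$.
\end{theorem}

For the exponent \eqref{sy}, with $L$ of either sign, $N(r)\to1$. Thus Theorem \ref{T1} contains the H\"older continuity and the Harnack inequality for solutions proved in \cite{SY}. It gives the same conclusions for $p_0+(\log\frac1{|x-x_0|})^{-a}$ with any $a>0$.

We now turn to general exponents. For $1<p_0\le n$ set
\begin{equation}\label{mustar}
\mu_*(r):=\begin{cases}p_0\log^{(3)}\frac1r,& p_0<n,\\[2pt] n\log^{(2)}\frac1r+n\log^{(4)}\frac1r,& p_0=n.\end{cases}
\end{equation}
We call a function $\mu$ as in \eqref{mod} \emph{regular} if $\mu(r)$ (when $p_0<n$), or $\mu(r)-n\log^{(2)}\frac1r$ (when $p_0=n$), is non-increasing for small $r$.

\begin{theorem}\label{T2}
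Let $1<p_0\le n$. There is $C_*=C_*(n,p_0,K_1,K_2)$ with the following property. If \eqref{mod} holds with a regular $\mu$ and
$$\liminf_{r\to0}\big(\mu(r)-\mu_*(r)\big)\le-C_*,$$
then every bounded weak solution of \eqref{eq}, \eqref{str} is continuous at $x_0$.
\end{theorem}

The next theorem shows that only the value of the additive constant can be improved. We call $\A$ \emph{monotone} if $(\A(x,\xi)-\A(x,\eta))(\xi-\eta)\ge0$. The main case is $\kappa=1$; then $w\equiv1$, and the theorem applies to the $p(x)$-Laplace equation itself.

\begin{theorem}\label{T3}
Let $1<p_0\le n$. There is $C^*=C^*(n,p_0,K_1,K_2)$ such that for every $\kappa\in(0,1]$ one can find a ball $\Omega=B_R(0)$, an exponent $p\in C(\overline\Omega)$ with $p(0)=p_0$, and a weight $\kappa\le w(x)\le1$ with the following properties.
\begin{itemize}
\item[\rm(i)] The exponent is locally Lipschitz away from the origin, and
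$$\osc_{B_r(x)\cap\Omega}p\le\frac{\mu_*(r)+C^*+\log\kappa}{\log\frac1r}\qquad\text{for all } x\in\Omega,\ 0<r<R .$$
\item[\rm(ii)] For every monotone $\A$ satisfying \eqref{str}, the equation $\dv(w(x)\A(x,\nabla u))=0$ has a bounded weak solution which is discontinuous at the origin.
\end{itemize}
\end{theorem}

If $p_0<n$, this exponent satisfies Zhikov's condition \eqref{zh} for small $r$ with any $L>0$, so the discontinuity occurs although smooth functions are dense. Since $w(x)|\xi|^{p(x)-2}\xi$ satisfies \eqref{str} with $K_1=\kappa$, $K_2=1$, Theorems \ref{T2} and \ref{T3} combine into a criterion.

\begin{corollary}\label{C}
Let $1<p_0\le n$ and let $\mu$ be regular. Condition \eqref{mod} implies continuity at $x_0$ of all bounded weak solutions of all equations \eqref{eq}, \eqref{str} if and only if
$$\liminf_{r\to0}\big(\mu(r)-\mu_*(r)\big)=-\infty .$$
In particular, for $p_0<n$ the function $\mu=L\log^{(3)}\frac1r$ guarantees continuity exactly when $L<p_0$. For $p_0=n$ the function $\mu=L\log^{(2)}\frac1r$ does so exactly when $L\le n$.
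\end{corollary}

Finally, the order of the constant in \eqref{har} is optimal, and the two conclusions of \cite{SY} are lost for general exponents however slowly $\mu$ tends to infinity.

\begin{theorem}\label{T4}
Let $p_0>1$ and $x_0=0$. Suppose that, for small $r$, $\mu(r)$ is non-increasing, $\mu(r)/\log\frac1r$ is non-decreasing, and $\mu(r)\le L\log^{(2)}\frac1r$ with some $L<p_0$. Let $\mu(r)\to\infty$ as $r\to0$.
\begin{itemize}
\item[\rm(a)] There are a continuous exponent satisfying \eqref{mod}, radii $r_j\to0$, and solutions $0\le u_j\le1$ of the $p(x)$-Laplace equation in $B_{16r_j}(0)$ such that, with $c=c(n,p_0)>0$,
$$\sup_{B_{r_j}(0)}u_j\ge\exp\big(c\,e^{\mu(r_j)/p_0}\big)\Big(\inf_{B_{r_j}(0)}u_j+r_j\Big).$$
\item[\rm(b)] If $p_0\le n$, there is an exponent satisfying \eqref{mod} for which the $p(x)$-Laplace equation has a bounded weak solution that is not H\"older continuous at $0$.
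\end{itemize}
\end{theorem}

For such $\mu$, condition \eqref{mod} gives $N(r)\le2e^{\mu(r)/p_0}$ for small $r$, so (a) matches \eqref{har}.

Let us describe the proofs. At the scale $r$, the equation behaves like a weighted $p_0$-Laplace equation whose weight varies by the factor $e^{\mu(r)}$. For Theorem \ref{T1} we adapt the method of Bombieri and Giusti \cite{BG} and Moser \cite{Mo}, and apply it in an annulus. This also yields Theorem \ref{T2} for $p_0<n$. For $p_0=n$ we estimate oscillations on spheres, a classical device used for degenerate linear equations in the plane in \cite{OZ}.

The closest predecessor of Theorem \ref{T3} is due to Guerra \cite{Gu}. For $n\ge3$ he constructed a linear equation with ellipticity ratio $C(\log^{(2)}\frac1{|x|})^2$ that has a discontinuous solution. This rate corresponds to \eqref{mustar} with $p_0=2$, and our example shares with his the picture of two angular wells with exponentially weak interaction. His coefficients, however, are strongly anisotropic, which \eqref{str} does not allow. We use instead two families of nested shells, alternately with a high and a low exponent. Each shell screens its interior by a fixed factor. We prove this by a hole-filling argument in the spirit of \cite{Wi}, which uses only \eqref{str}. The geometry in Theorem \ref{T4}(b) is that of the sector examples in \cite{PS,Zh95}.

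\begin{remark}
We do not determine the best additive constant for an individual operator. For instance, the case $\mu=\mu_*$ is left open for the unweighted $p(x)$-Laplacian. We also do not treat the weak Harnack inequality for super-solutions, which is considered in \cite{SY}.
\end{remark}

Sections \ref{S2}--\ref{S5} prove the four theorems in order. Throughout, $x_0=0$ and $B_r:=B_r(0)$.

\section{Harnack's inequality, proof of Theorem \ref{T1}}\label{S2}

In this section $\gamma$ denotes constants which depend only on the data $n,p_1,p_2,K_1,K_2$. We put $q:=p_2$ and $n':=n/(n-1)$.

\subsection{Auxiliary propositions}

Solutions obey the maximum principle. Indeed, if $\overline{B_\rho}\subset\Omega$ and the trace of $u$ on $\partial B_\rho$ is at most $k$, then $(u-k)_+$, extended by zero outside $B_\rho$, is a test function, and \eqref{str} gives $u\le k$ in $B_\rho$. The minimum principle is proved in the same way.

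Next, let $v$ be a bounded weak solution with a positive lower bound in a ball $B$, $\overline B\subset\Omega$. Let $0\le\eta\le1$ be a Lipschitz function vanishing outside $B$. Testing by $v^{\beta+1}\eta^q$ and using Young's inequality, we get
\begin{equation}\label{cacc}
\int v^{\beta}|\nabla v|^{p(x)}\eta^q\,dx\le\gamma(d)\int v^{\beta+p(x)}|\nabla\eta|^{p(x)}\,dx\qquad\text{if }|\beta+1|\ge d>0 .
\end{equation}

Now let $u$ be as in Theorem \ref{T1}, and set
$$v:=u+r,\quad s:=p^-,\quad N:=N(r),\quad U_\sigma:=K\big((1-\sigma)r,(1+\sigma)r\big),\quad d:=(p_1-1)\big(1-(n')^{-1/2}\big).$$

\begin{lemma}\label{L21}
Let $\frac18\le\sigma<\sigma+h\le\frac12$ and $|\beta+1-s|\ge d$. Let $0\le\eta\le1$, $\eta=1$ in $U_\sigma$, $\eta=0$ outside $U_{\sigma+h}$, and $|\nabla\eta|\le(hr)^{-1}$. Then
$$\int v^\beta|\nabla\log v|\,\eta^q\,dx\le\frac{\gamma N}{h^qr}\int_{U_{\sigma+h}}v^\beta\,dx .$$
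\end{lemma}

\begin{proof}
In $U_{1/2}$ we have $1\le(v/r)^{p(x)}\le N^s(v/r)^s$ and $|\nabla v|^s\le|\nabla v|^{p(x)}+1$. Hence \eqref{cacc}, with $\beta-s$ in place of $\beta$, gives
$$\int v^\beta|\nabla\log v|^s\eta^q\,dx\le\gamma h^{-q}\int_{U_{\sigma+h}}v^{\beta-s}\Big(\frac vr\Big)^{p(x)}dx\le\frac{\gamma N^s}{h^qr^s}\int_{U_{\sigma+h}}v^\beta\,dx .$$
It remains to apply H\"older's inequality.
\end{proof}

Let $f:=N^{-1}(\log v-c)$, where $c$ is the mean of $\log v$ over $U_{1/4}$. Lemma \ref{L21} with $\beta=0$ and the Poincar\'e inequality give
\begin{equation}\label{L1}
r^{-n}\int_{U_{1/4}}|f|\,dx\le\gamma .
\end{equation}
We call $\lambda\in(0,1]$ \emph{admissible} if $\lambda=(s-1)N(n')^{i+1/2}$ for some integer $i$.

\begin{lemma}\label{L22}
Let $g=f$ or $g=-f$, let $\lambda$ be admissible, and let $\frac18\le\sigma<\sigma+h\le\frac14$. Then
$$\sup_{U_\sigma}e^{\lambda g}\le\gamma h^{-qn}r^{-n}\int_{U_{\sigma+h}}e^{\lambda g}\,dx .$$
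\end{lemma}

\begin{proof}
Set $\beta_j:=\pm(n')^j\lambda/N$, with the sign in $g=\pm f$. Set also $\sigma_j:=\sigma+2^{-j}h$ and $Y_j:=r^{-n}\int_{U_{\sigma_j}}v^{\beta_j}dx$. By admissibility, $|\beta_j+1-s|\ge d$ and $|\beta_j|N\le(n')^j$. Let $\eta$ be the cut-off function for the pair $U_{\sigma_{j+1}}\subset U_{\sigma_j}$. The embedding $W^{1,1}_0\subset L^{n'}$, applied to $v^{\beta_j}\eta^q$, and Lemma \ref{L21} yield
$$Y_{j+1}^{1/n'}\le\gamma\,2^{jq}h^{-q}(1+|\beta_j|N)\,Y_j\le\gamma^{j+1}h^{-q}Y_j .$$
Since $\sum_{j\ge0}(n')^{-j}=n$, iteration gives $\sup_{U_\sigma}v^{\beta_0}\le\gamma h^{-qn}Y_0$. This is the claim, because $e^{\lambda g}$ is a constant multiple of $v^{\beta_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $g=\pm f$ and $\Phi(\sigma):=\sup_{U_\sigma}g_+<\infty$. Fix $\frac18\le\sigma<\sigma+h\le\frac14$, write $\Phi:=\Phi(\sigma+h)$, and suppose that $\Phi\ge e$. As $n'\le2$, there is an admissible $\lambda$ with $\log\Phi\le\lambda\Phi\le2\log\Phi$. We split $U_{\sigma+h}$ at the level $g=\Phi/2$ and use \eqref{L1}:
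$$r^{-n}\int_{U_{\sigma+h}}e^{\lambda g}\,dx\le\gamma e^{\lambda\Phi/2}+\gamma\Phi^{-1}e^{\lambda\Phi}\le\gamma e^{\lambda\Phi/2}.$$
By Lemma \ref{L22},
$$\Phi(\sigma)\le\frac\Phi2+\frac{\Phi}{\log\Phi}\log(\gamma h^{-qn}).$$
The right-hand side is at most $\frac34\Phi$ unless $\Phi\le(\gamma h^{-qn})^4$. So in every case
$$\Phi(\sigma)\le\tfrac34\Phi(\sigma+h)+\gamma h^{-4qn}.$$
We iterate this from $\sigma=\frac18$ with the steps $h_j=\frac18(1-\vartheta)\vartheta^j$, where $\vartheta^{4qn}=\frac78$, and obtain $\Phi(\frac18)\le\gamma$. Thus $|f|\le\gamma$ in $U_{1/8}$, and so $\sup_{U_{1/8}}v\le e^{2\gamma N}\inf_{U_{1/8}}v$. The maximum and minimum principles now give \eqref{har}.

Let $u$ be any bounded weak solution, $M:=\osc_\Omega u$ and $\omega(r):=\osc_{B_r}u$. Applying \eqref{har} to $u-\inf_{B_{2r}}u$, we get
\begin{equation}\label{dec}
e^{-\gamma_1N(r)}\omega(r)\le\omega(2r)-\omega(r)+r .
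\end{equation}
If $N(r)$ is bounded, then $\omega(r)\le\vartheta_1(\omega(2r)+r)$ with a fixed $\vartheta_1<1$. H\"older continuity at $0$ follows by iteration. \qed

\section{Continuity, proof of Theorem \ref{T2}}\label{S3}

After shrinking $\Omega$ we may take $p_1=(1+p_0)/2$ and $p_2=p_0+1$. From now on $\gamma$ depends only on $n,p_0,K_1,K_2$. Let $u$ be a bounded weak solution, $M:=\osc_\Omega u$, and $\omega_0:=\lim_{r\to0}\omega(r)$. Put $\varepsilon:=e^{(1-C_*)/p_0}$. By assumption there is a sequence of radii $\rho\to0$ for which
\begin{equation}\label{seq}
\mu(\rho)\le\mu_*(\rho)+p_0\log\varepsilon .
\end{equation}
We show that $\omega_0=0$ if $\varepsilon\in(0,1)$ is small enough in terms of $n,p_0,K_1,K_2$.

\subsection{The case $p_0<n$}

Let $\rho\le2r\le\sqrt\rho$. Then $\osc_{B_{2r}}p\le\mu(\rho)/\log\frac1{2r}$. Since $(1+\mu(\rho))^2/\log\frac1\rho\to0$ by \eqref{seq}, it follows that $\log N(r)\le\mu(\rho)/p_0+o(1)$, uniformly in such $r$. Hence $N(r)\le2\varepsilon\log^{(2)}\frac1\rho$ for small $\rho$. If $4\gamma_1\varepsilon\le1$, this gives $e^{-\gamma_1N(r)}\ge(\log\frac1\rho)^{-1/2}$.

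For small $\rho$, at least $\frac12\log\frac1\rho$ radii of the form $r=2^{-j}$ lie in this range. Summing \eqref{dec} over them, we find
$$\tfrac12\big(\log\tfrac1\rho\big)^{1/2}\omega_0\le M+1 .$$
Letting $\rho\to0$, we get $\omega_0=0$.

\subsection{The case $p_0=n$}

Suppose that $\omega_0>0$. Write $t=\log\frac1{|x|}$, and set
$$s(t):=\inf_{B_{e^{-t}}}p\le n,\quad\lambda(t):=e^{(s(t)-n)t},\quad I_k:=(2^k,2^{k+1}),\quad a_k:=\int_{I_k}\lambda\,dt,\quad r_k:=e^{-2^k},$$
$$m_k:=\inf_{B_{r_k}}u,\qquad d_k:=m_{k+2}-m_k+k^{-2},\qquad h_k:=\log\frac{\omega_0}{2d_k}.$$
The sequence $m_k$ is non-decreasing and bounded, so $\sum d_k<\infty$. Therefore, for large $J$,
\begin{equation}\label{hk}
\sum_{k\ge J}e^{-h_k}\le1,\qquad 1\le h_k\le\log(\omega_0k^2)\quad\text{for } k\ge J .
\end{equation}

Given $\rho$ from \eqref{seq}, let $J$ be the largest integer with $r_{2J+1}\ge\rho$, and put $Q:=2\varepsilon\log J$. We take $\rho$ small, so that $J$ is large and $\log^{(3)}\frac1\rho\le2\log J$. By \eqref{seq} and the regularity of $\mu$, we have $e^{\mu(e^{-t})}\le(Qt)^n$ for $2^J\le t\le2^{2J+1}$. Thus, almost everywhere in this range,
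\begin{equation}\label{lam}
(Qt)^{-n}\le\lambda(t)\le1,\qquad e^{(p(x)-n)t}\le(Qt)^n\lambda(t).
\end{equation}
Moreover, $|p-n|\le2nJ2^{-J}$ in $B_{r_J}$.

\begin{lemma}\label{L31}
If $J$ is large, then $h_k^n\,a_{k+1}\le\gamma Q^na_k$ for $J\le k<2J$.
\end{lemma}

\begin{proof}
Let $v:=u-m_k+d_k$, so that $k^{-2}\le v\le2M+1$ in $B_{r_k}$. For large $J$, the quantities $v^{p(x)-n}$, $v^{s(t)-n}$, $2^{k(p(x)-n)}$ and $h_k^{s(t)-n}$ all lie between $\frac12$ and $2$ in $B_{r_k}$. We use \eqref{cacc} with $\beta=-n$ and $\eta=\min\{1,(2^{-k}t-1)_+\}$, and then \eqref{lam}:
\begin{align*}
\int_{B_{r_{k+1}}}|\nabla\log v|^{s(t)}dx&\le2\int_{B_{r_{k+1}}}v^{-n}\big(|\nabla v|^{p(x)}+1\big)dx\le\gamma\int|\nabla\eta|^{p(x)}dx+\gamma k^{2n}r_k^n\\
&\le\gamma\,2^{-kn}\int_{I_k}(Qt)^n\lambda\,dt+\gamma k^{2n}r_k^n\le\gamma Q^na_k .
\end{align*}
In the last step we used $Q^na_k\ge2^{-(k+1)n}\ge k^{2n}r_k^n$.

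For almost every $t\in I_{k+1}$, the trace of $v$ on the sphere $\partial B_r$, $r=e^{-t}$, belongs to $W^{1,s(t)}$. It is continuous, because $s(t)\ge n-\frac12$. By the maximum and minimum principles,
$$\max_{\partial B_r}v\ge\omega_0,\qquad\min_{\partial B_r}v\le\inf_{B_{r_{k+2}}}v\le2d_k .$$
Morrey's inequality on the sphere therefore gives
$$\tfrac12h_k^n\le\Big(\osc_{\partial B_r}\log v\Big)^{s(t)}\le\gamma r^{s(t)-n+1}\int_{\partial B_r}|\nabla\log v|^{s(t)}dS .$$
We multiply by $\lambda(t)=r^{n-s(t)}$ and integrate over $t\in I_{k+1}$. Since $dx=r\,dS\,dt$, the previous estimate completes the proof.
\end{proof}

By \eqref{lam}, $a_J/a_{2J}\le2^J(Q\,2^{2J+1})^n\le\gamma^J$. Multiplying the inequalities of Lemma \ref{L31}, we obtain
$$\prod_{k=J}^{2J-1}h_k\le(\gamma Q)^J .$$
By \eqref{hk}, all factors on the left are at least $1$, and at most $\sqrt J$ of them are smaller than $\frac12\log J$. Hence
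$$\big(\tfrac12\log J\big)^{1-1/\sqrt J}\le2\gamma\varepsilon\log J .$$
If $4\gamma\varepsilon<1$, this is false for large $J$. The contradiction proves Theorem \ref{T2}. \qed

\section{Discontinuous solutions, proof of Theorem \ref{T3}}\label{S4}

The construction involves an integer $m\ge1$, which is fixed in Lemma \ref{L42} in terms of $n,p_0,K_1,K_2$. Until then, the constants $\gamma$ do not depend on $m$. They never depend on $\kappa$ or on the index $k_1$ introduced below. We work in a small neighbourhood of the origin, whose size may depend on $m$ and $\kappa$.

\subsection{The exponent}

Let $r=|x|$ and $t=\log\frac1r$, and set
$$\tau:=t,\ \ \alpha:=n-p_0\quad\text{if }p_0<n;\qquad\tau:=\log t,\ \ \alpha:=n-1\quad\text{if }p_0=n .$$
In both cases $0<\alpha<n$, $1\le|\nabla\tau|\le1/r$, and
$$d\nu:=|\nabla\tau|^{p_0}dx=e^{-\alpha\tau}d\tau\,dS,\qquad e^{\mu_*(r)/p_0}=\frac{\log\tau}{r|\nabla\tau|},$$
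where $dS$ is the surface measure on the unit sphere. Put
$$A:=\frac{12p_0m}\alpha,\quad Q=Q(\tau):=A\log\tau,\quad\mu:=\mu_*+p_0\log A+\log\kappa,\quad\delta(r):=\frac{\mu(r)}t,\quad s:=p_0-\delta(r).$$
Near the origin $\delta$ is positive and increasing in $r$, and we have $s\ge(1+p_0)/2$, $Q\ge2m$, $Q^\delta\le2$ and $\tau^{3\delta}\le2$. Since $r^\delta=e^{-\mu}=\kappa^{-1}(r|\nabla\tau|/Q)^{p_0}$, it follows that
\begin{equation}\label{bal}
\tfrac12|\nabla\tau|^{p_0}\le\kappa\,(Q/r)^s\le|\nabla\tau|^{p_0}.
\end{equation}

Write $x=r(\theta\cos\phi,\sin\phi)$ with $\theta\in S^{n-2}$ and $|\phi|\le\frac\pi2$. Define
$$y:=|\phi|-\tfrac12,\qquad\Psi:=m\tau-Q(\tau)|y| .$$
Near the origin $|\nabla\Psi|\le2Q/r$. Let $\chi$ be the continuous $1$-periodic function which equals $0$ on $[0,\frac14]$, equals $1$ on $[\frac12,\frac34]$, and is linear on $[\frac14,\frac12]$ and on $[\frac34,1]$. We set
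$$p(x):=p_0-\delta(r)\chi(\Psi),\qquad p(0):=p_0,\qquad w(x):=\kappa^{\chi(\Psi)} .$$
Thus $s\le p\le p_0$ everywhere. For an integer $k$, we have $p=p_0$, $w=1$ on the shell $k<\Psi<k+\frac14$, and $p=s$, $w=\kappa$ on the shell $k+\frac12<\Psi<k+\frac34$.

Let us check (i). As $\delta Q\to0$ and $r\delta'(r)\to0$, we have $|\nabla p|\le1/r$ near the origin. Consider a ball $B_\rho(x)$ with small $\rho$, and let $T:=\log\frac1\rho$. If $|x|\ge3\rho T$, the gradient bound shows that the oscillation of $p$ in this ball is at most $1/T$. Otherwise $B_\rho(x)\subset B_{4\rho T}$, and the oscillation is at most
$$\delta(4\rho T)\le\frac{\mu(\rho)}{T-\log4T}\le\frac{\mu(\rho)+1}T .$$
So (i) holds with $C^*=p_0\log A+1$ for every small $R$.

\subsection{The solution}

Let $\Gamma^\pm:=\{|y|<\frac14,\ \pm\phi>0\}$. If $n=2$, we keep only the part with $\theta=1$, so that $\theta$ always ranges over a connected set $\Sigma$. For large integers $k$ put
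$$\tau_k:=\frac km,\qquad\ell_k:=\frac{Q(\tau_k)}{4m},\qquad T_k:=\tau_k+\ell_k,\qquad\varepsilon_k:=e^{-\alpha T_k}=e^{-\alpha\tau_k}\tau_k^{-3p_0}.$$
If $\Psi>k$ and $\tau\le T_k$, then $\tau>\tau_k$ and $|y|<m\ell_k/Q(\tau_k)=\frac14$. Therefore the functions
$$\psi_k^\pm:=\min\{1,(4(\Psi-k)-2)_+\}\,\min\{1,(T_k-\tau)_+\}\ \text{ in }\Gamma^\pm,\qquad\psi_k^\pm:=0\ \text{ elsewhere},$$
are Lipschitz. They satisfy
\begin{equation}\label{gpsi}
|\nabla\psi^\pm_k|\le\frac{8Q}r\mathbf 1_{S^\pm_k}+|\nabla\tau|\,\mathbf 1_{\{\tau>T_k-1\}},\qquad S_k^\pm:=\Gamma^\pm\cap\{k+\tfrac12<\Psi<k+\tfrac34,\ \tau<T_k\}.
\end{equation}
In particular $w|\nabla\psi_k^\pm|^{p(x)}\le\gamma|\nabla\tau|^{p_0}$, by \eqref{bal}.

Fix a large integer $k_1$, and let $k_0:=\lfloor m(T_{k_1}-1)\rfloor$. Then $k_0>k_1+1$ and $T_{k_1}-2\le\tau_{k_0}\le T_{k_1}-1$. Let $\Omega$ be the ball $\{\tau>\tau_{k_0}\}$, with the origin included, and let $g:=\psi^+_{k_1}-\psi^-_{k_1}$.

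The space $W_0(\Omega)$, normed by $\|\nabla\varphi\|_{L^{p(\cdot)}}$, is reflexive. So the Browder--Minty theorem gives a weak solution $u\in g+W_0(\Omega)$ of $\dv(w\A(x,\nabla u))=0$. Testing by $(\pm u-1)_+$ shows that $|u|\le1$. We extend $u$ by $g$ outside $\Omega$. Then
\begin{equation}\label{out}
u=\pm1\quad\text{in }\big(\Gamma^\pm\cap\{\Psi>k_1+1\}\big)\setminus\Omega .
\end{equation}
The energy density $\E:=w|\nabla u|^{p(x)}$ satisfies
\begin{equation}\label{tail}
\int_{\{\tau>T\}}\E\,dx\le\gamma e^{-\alpha T}\qquad\text{for all }T\ge\tau_{k_0}.
\end{equation}
Indeed, testing by $u-g$ gives $\int_\Omega\E\,dx\le\gamma\int_\Omega w|\nabla g|^{p(x)}dx\le\gamma\nu(\Omega)$, which covers $T\le\tau_{k_0}+1$. For larger $T$ we test by $u\eta^{p_0}$ with $\eta=\min\{1,(\tau-T+1)_+\}$, and get the bound $\gamma\nu(\{\tau>T-1\})$.

\subsection{A Poincar\'e inequality in the shells}

Fix one of the two signs and drop it from the notation. For $k>k_1$ let
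$$E_k:=\int_{\Gamma\cap\{\Psi>k\}}\E\,dx,\qquad G_k:=\Gamma\cap\{k<\Psi<k+2,\ \tau<T_k\}.$$
In $\Gamma$ we use the coordinates $(z,b,\theta)$, where $z:=Q(\tau)y/m$ and $b:=\Psi-k$. Equivalently,
$$\tau=\tau_k+|z|+\frac bm,\qquad y=\frac{mz}{Q(\tau)} .$$
The whole box $|z|<\ell_k$, $0<b<2$, $\theta\in\Sigma$ corresponds to points of $\Gamma$, and it contains $G_k$. In this box $Q(\tau_k)\le Q(\tau)\le2Q(\tau_k)$, $\cos\phi\ge\frac12$, and $d\tau\,dy=Q^{-1}dz\,db$. The derivatives of $\tau$ and $y$ with respect to $z$ and $b$ are bounded by $2$. Since $r\le1/|\nabla\tau|$, we conclude that in the box
\begin{equation}\label{coord}
d\nu\asymp\frac{e^{-\alpha\tau_k}}{Q(\tau_k)}\,e^{-\alpha|z|}\,dz\,db\,d\theta,\qquad|\nabla_{z,b,\theta}u|\le\gamma\frac{|\nabla u|}{|\nabla\tau|},
\end{equation}
where $\asymp$ means equality up to factors between $\gamma^{-1}$ and $\gamma$.

Let $\bar u(z)$ be the mean of $u$ over $(b,\theta)\in(0,\frac14)\times\Sigma$. This function is absolutely continuous on $(-\ell_k,\ell_k)$, and we set $c_k:=\bar u(0)$. If $k<k_0$, the set $\{|z|<\frac1{2m},\ 0<b<\frac14\}$ lies outside $\Omega$. So by \eqref{out},
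\begin{equation}\label{start}
c_k^\pm=\pm1\qquad\text{for }k_1<k<k_0 .
\end{equation}

\begin{lemma}\label{L41}
For $k>k_1$,
$$\int_{G_k}|u-c_k|^s\,d\nu\le\gamma\,(E_k-E_{k+2}+\varepsilon_k).$$
\end{lemma}

\begin{proof}
We start with the set $P_k:=\{|z|<\ell_k,\ 0<b<\frac14\}$, on which $\E=|\nabla u|^{p_0}$. Integration by parts and H\"older's inequality give the Hardy inequality
$$\int_{-\ell_k}^{\ell_k}|\bar u-c_k|^{p_0}e^{-\alpha|z|}dz\le\Big(\frac{p_0}\alpha\Big)^{p_0}\int_{-\ell_k}^{\ell_k}|\bar u'|^{p_0}e^{-\alpha|z|}dz .$$
We estimate $u-\bar u(z)$ by the Poincar\'e inequality on $(0,\frac14)\times\Sigma$. Together with \eqref{coord}, these two inequalities yield
$$\int_{P_k}|u-c_k|^{p_0}d\nu\le\gamma\int_{P_k}|\nabla u|^{p_0}dx\le\gamma(E_k-E_{k+2}).$$
For $\xi\ge0$ we have $\xi^s\le2\xi^{p_0}+2\tau^{-3p_0}$, as one sees by comparing $\xi$ with $\tau^{-3}$. Since $\int_{\{\tau>\tau_k\}}\tau^{-3p_0}d\nu\le\gamma\varepsilon_k$, we obtain
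\begin{equation}\label{wire}
\int_{P_k}|u-c_k|^sd\nu\le\gamma(E_k-E_{k+2}+\varepsilon_k).
\end{equation}

Now fix $\tau\in(\tau_k,T_k)$, $\theta$, and the sign of $y$. The corresponding points of $G_k$ form the arc of a meridian $J=\{0<b<\min(2,m\tau-k)\}$, of length at most $2r/Q$. Its part $J'$ where $b<\frac14$ lies in $P_k$, and $|J|\le8|J'|$. The exponent $s$ is constant on $J$. By the one-dimensional Poincar\'e inequality,
$$\int_J|u-c_k|^sdl\le\gamma\int_{J'}|u-c_k|^sdl+\gamma\Big(\frac rQ\Big)^s\int_J|\nabla u|^sdl .$$
We multiply by $|\nabla\tau|^{p_0}$ and integrate over all such arcs. By \eqref{bal} and the inequality $\kappa|\nabla u|^s\le\E+1$,
$$\int_{G_k}|u-c_k|^sd\nu\le\gamma\int_{P_k}|u-c_k|^sd\nu+\gamma\int_{G_k}(\E+1)\,dx .$$
Finally $|G_k|\le\gamma e^{-n\tau_k}\le\gamma\varepsilon_k$, and the lemma follows from \eqref{wire}.
\end{proof}

\subsection{Decay of the energy}

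\begin{lemma}\label{L42}
There is $m=m(n,p_0,K_1,K_2)$ such that, if $k_1$ is large, then $E_k\le\gamma\varepsilon_k$ for all $k>k_1$.
\end{lemma}

\begin{proof}
The function $(u-c_k)\psi_k$ vanishes outside $\Omega$. For $k\ge k_0$ this holds because $\psi_k$ is supported in $\Omega$. For $k_1<k<k_0$ it follows from \eqref{out} and \eqref{start}. So it is a test function. By \eqref{str}, \eqref{gpsi} and Young's inequality,
\begin{align*}
\int\E\psi_k\,dx&\le\gamma\int w|\nabla u|^{p(x)-1}|u-c_k||\nabla\psi_k|\,dx\\
&\le\gamma\int_{S_k}\Big(\E+\kappa\Big(\frac Qr\Big)^s|u-c_k|^s\Big)dx+\gamma\int_{\{\tau>T_k-1\}}\big(\E+|\nabla\tau|^{p_0}\big)dx .
\end{align*}
We have $S_k\subset G_k$ and $T_k-1\ge\tau_{k_0}$. By \eqref{bal}, Lemma \ref{L41} and \eqref{tail}, the right-hand side is at most $\gamma(E_k-E_{k+2}+\varepsilon_k)$. Also $\psi_k=1$ in $\Gamma\cap\{\Psi>k+2,\ \tau<T_k-1\}$. Using \eqref{tail} once more, we get $E_{k+2}\le\gamma_0(E_k-E_{k+2}+\varepsilon_k)$, that is,
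$$E_{k+2}\le\vartheta\,(E_k+\varepsilon_k),\qquad\vartheta:=\frac{\gamma_0}{1+\gamma_0}<1 .$$

The number $\vartheta$ depends only on $n,p_0,K_1,K_2$, and not on $m$. We now fix $m$ so that $\vartheta':=\vartheta e^{3\alpha/m}<1$. For large $k$,
$$\varepsilon_k/\varepsilon_{k+2}=e^{2\alpha/m}(1+2/k)^{3p_0}\le e^{3\alpha/m}.$$
So the ratios $F_k:=E_k/\varepsilon_k$ satisfy $F_{k+2}\le\vartheta'(F_k+1)$. By \eqref{out} and \eqref{tail}, $E_k\le\gamma e^{-\alpha\tau_{k_0}}\le\gamma\varepsilon_{k_1}$ for $k>k_1$. Hence $F_{k_1+1},F_{k_1+2}\le\gamma$, and the lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The set $\{|z|<1,\ 1<b<2\}$ lies in $G_k\cap G_{k+1}$. By \eqref{coord}, its $\nu$-measure is at least $\gamma^{-1}e^{-\alpha\tau_k}/Q(\tau_k)$. Since $|u|\le1$ and $s\le p_0$, on this set
$$|c_{k+1}-c_k|^{p_0}\le\gamma\big(|u-c_k|^s+|u-c_{k+1}|^s\big).$$
We integrate over it and apply Lemmas \ref{L41} and \ref{L42}:
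$$|c_{k+1}-c_k|^{p_0}\le\gamma Q(\tau_k)e^{\alpha\tau_k}\varepsilon_k=\gamma Q(\tau_k)\tau_k^{-3p_0}.$$
Thus $|c_{k+1}-c_k|\le\gamma k^{-2}$. We choose $k_1$ so large that $\gamma\sum_{k>k_1}k^{-2}\le\frac12$; this choice does not depend on $\A$. By \eqref{start}, $c_k^+\ge\frac12$ and $c_k^-\le-\frac12$ for all $k>k_1$. Both numbers lie between the infimum and the supremum of $u$ over $\{\tau>\tau_k\}$. Hence $\osc_{B_r}u\ge1$ for all small $r$, which proves (ii). \qed

\section{Necessity of the logarithmic condition, proof of Theorem \ref{T4}}\label{S5}

Here $\gamma$ and $c$ are positive constants depending only on $n$ and $p_0$. The function $\chi$ and the angle $\phi$ are those of Section \ref{S4}.

\subsection{Lower bound for the Harnack constant}

Take small radii with $r_{j+1}\le r_j/100$. For $r=r_j$ put $N:=e^{\mu(r)/p_0}$ and $\delta:=\mu(r)/\log\frac2r$. Since $N\le(\log\frac1r)^{L/p_0}$ and $L<p_0$, for large $j$ we have
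\begin{equation}\label{par}
r\le e^{-N},\qquad e^{N\delta}\le2,\qquad\tfrac12N^{p_0}\le r^{-\delta}\le N^{p_0}.
\end{equation}
Let $0\le\zeta\le1$ be a continuous function supported in $K(r/2,17r)$ and equal to $1$ in $K(3r/5,16r)$. In each of the disjoint annuli $K(r/2,17r)$ we set
$$p(x):=p_0+\delta\,\zeta(x)\big(1-\chi(N|x_n|/r)\big),$$
and elsewhere $p:=p_0$. This exponent is continuous. It satisfies \eqref{mod}, because $\delta\le\mu(\rho)/\log\frac1\rho$ for $\rho\ge r/2$.

Let $u$ solve the $p(x)$-Laplace equation in $B_{16r}$ with boundary values $\min\{1,(x_n/r+\frac12)_+\}$. Then $0\le u\le1$ and $\int|\nabla u|^{p(x)}dx\le\gamma N^{p_0}r^{n-p_0}$. By uniqueness, $u(x',-x_n)=1-u(x',x_n)$, so $\sup_{B_r}u\ge\frac12$. We extend $u$ by zero to $\{x_n<-r/2\}\setminus B_{16r}$.

Let $\Psi:=-Nx_n/r$ and $\varepsilon:=e^{-N}r^{n-p_0}$. For integers $k\ge3N/5$ set
$$E_k:=\int_{\{\Psi>k\}}|\nabla u|^{p(x)}dx,\qquad G_k:=B_{16r}\cap\{k<\Psi<k+1\},\qquad P_k:=G_k\cap\{\Psi<k+\tfrac14\}.$$
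In $P_k$ we have $p=p_0+\delta$. By \eqref{par}, at the points of $P_k$ where $|\nabla u|\ge e^{-N}/r$ we have $N^{p_0}|\nabla u|^{p_0}\le4|\nabla u|^{p(x)}$. We apply the Poincar\'e inequality on vertical segments, and then the Friedrichs inequality on the horizontal sections of $P_k$:
\begin{equation}\label{slab}
\Big(\frac Nr\Big)^{p_0}\int_{G_k}u^{p_0}dx\le\gamma\int_{G_k}|\nabla u|^{p_0}dx+\gamma N^{p_0}\int_{P_k}|\nabla u|^{p_0}dx\le\gamma(E_k-E_{k+1}+\varepsilon).
\end{equation}
Now test the equation by $u\min\{1,(4(\Psi-k)-2)_+\}$. The second factor varies only where $p=p_0$, so \eqref{slab} gives $E_{k+1}\le\gamma(E_k-E_{k+1}+\varepsilon)$. Hence $E_{k+1}\le\vartheta(E_k+\varepsilon)$ with $\vartheta=\vartheta(n,p_0)<1$.

Iterating up to $k=\lfloor4N/5\rfloor$, we obtain $E_k\le\gamma e^{-cN}r^{n-p_0}$. For this $k$ we have $|G_k\cap B_r|\ge c\,r^n/N$. So \eqref{slab} and \eqref{par} give $\inf_{B_r}u+r\le\gamma e^{-cN}$, with a smaller $c$. As $N\to\infty$, this proves (a) for all large $j$.

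\subsection{Failure of H\"older continuity}

Let $r=|x|$ and $t=\log\frac1r$. Choose a smooth positive non-increasing function $\beta(t)\to0$ such that, for large $t$,
$$|\beta'|+|\beta''|\le\beta^3,\qquad\mu_1(t):=2(p_0+2)\log\frac1{\beta(t)}\le\mu(e^{-t}).$$
It suffices to let $\beta$ pass from $2^{-j}$ to $2^{-j-1}$ late enough and slowly enough. Let $F$ be a primitive of $\beta$. Then $F(t)=o(t)$. Also $F(t)\ge c\sqrt t$ for large $t$, because $(\beta^{-2})'\le2$. Put $\delta(t):=\mu_1(t)/t$ and note that $t\delta'(t)\to0$. The exponent
$$p:=p_0\ \text{ for }|\phi|>\tfrac\pi6,\qquad p:=p_0-\delta(t)\ \text{ for }|\phi|\le\tfrac\pi6$$
satisfies \eqref{mod}. With $a:=n/(p_0-1)$ and $g(\phi):=(e^{a\phi}-1)/(e^{a\pi/6}-1)$, define
$$V:=e^{-F(t)}g(\phi)\ \text{ for }0\le\phi\le\tfrac\pi6,\qquad V:=e^{-F(t)}\big(1+\beta^3(\sin\phi-\tfrac12)\big)\ \text{ for }\phi\ge\tfrac\pi6 .$$
This function is continuous, and $|\nabla V|\le\gamma X$, where $X:=e^{-F}/r\ge e^{t/2}$ for large $t$. Since $\int^\infty e^{-nF}dt<\infty$, we have $V\in W^{1,n}(B_R^+)\subset W(B_R^+)$, where $B_R^+:=B_R\cap\{x_n>0\}$.

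We claim that $V$ is a sub-solution in $B_R^+$ if $R$ is small. Off the cone $\phi=\frac\pi6$, the $p(x)$-Laplacian of $V$ equals $|\nabla V|^{p-2}\mathcal LV$, where
$$\mathcal LV=\Delta V+(p-2)\frac{D^2V\nabla V\cdot\nabla V}{|\nabla V|^2}+\log|\nabla V|\,\nabla p\cdot\nabla V .$$
For $\phi>\frac\pi6$, with $e_r=x/r$, we have
$$\nabla V=\beta X\big(e_r+O(\beta^2)\big),\qquad D^2V=\frac Xr\big(\beta I+(\beta^2-2\beta)\,e_r\otimes e_r+O(\beta^3)\big).$$
Since $p_0\le n$, it follows that for large $t$
$$r^2e^F\mathcal LV=(n-p_0)\beta+(p_0-1)\beta^2+O(\beta^3)>0 .$$
For $0<\phi<\frac\pi6$ we use $\beta\to0$ and $t\delta'\to0$. Uniformly as $t\to\infty$,
$$r^2e^F\mathcal LV\to(p_0-1)g''-(n-2)g'\tan\phi\ge2g'>0 .$$
On the cone $\phi=\frac\pi6$, consider the flux $|\nabla V|^{p-2}r^{-1}\partial_\phi V$. From above it is at least $c\beta^{p_0+1}X^{p_0-1}$. From below it is at most
$$\gamma X^{p_0-1-\delta}\le\gamma e^{-\mu_1/2}X^{p_0-1}=\gamma\beta^{p_0+2}X^{p_0-1}.$$
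So its jump is positive for large $t$. Hence $\int|\nabla V|^{p-2}\nabla V\nabla\varphi\,dx\le0$ for bounded non-negative $\varphi\in W_0(B_R^+)$ which vanish near the origin. The last restriction can be dropped, because $p\le n$ and a point has zero $n$-capacity. This proves the claim.

Extend $V$ to $B_R$ as an odd function of $x_n$, and let $u\in V+W_0(B_R)$ solve the $p(x)$-Laplace equation. Then $u$ is bounded, and it is odd in $x_n$ by uniqueness. Thus $(V-u)_+\in W_0(B_R^+)$, and testing by this function gives $u\ge V$ in $B_R^+$. Consequently
$$\osc_{B_r}u\ge e^{-F(\log\frac1r)}=r^{o(1)},$$
which proves (b). \qed

\end{document}
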